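\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\title{Maximum $C_4$-free and $K_{r,s}$-free subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hh}{\mathcal H}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $H$, let $f_2(m,H)$ be the largest number such that every graph with $m$ edges has an $H$-free subgraph with that many edges. Bollob\'as and Erd\H{o}s raised the problem of estimating $f_2(m,C_4)$ in 1966, and the answer was known up to a constant factor. We prove that
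\[
f_2(m,C_4)=\min_{a\ge 1}\left(\left\lceil\frac ma\right\rceil+\binom a2\right)
\]
for all sufficiently large $m$. This confirms, in an exact form, a conjecture of Gy\H{o}ri, Salia, Tompkins and Zamora. We also determine $f_2(m,K_{r,s})$ asymptotically for all $2\le r\le s$, together with the $k$-color size Ramsey number of $K_{r,s}$ as $k\to\infty$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph is $H$-free if it has no subgraph isomorphic to $H$. For graphs $G$ and $H$, write $\ex(G,H)$ for the largest number of edges in an $H$-free subgraph of $G$, and put
\[
f_2(m,H):=\min_{e(G)=m}\ex(G,H).
\]
We refer to $G$ as the \emph{host}.

The case $H=C_4$ was proposed by Bollob\'as and Erd\H{o}s in 1966 \cite{tihany}. An unbalanced complete bipartite host, found by Folkman, gives $f_2(m,C_4)=O(m^{2/3})$, and Erd\H{o}s \cite{erdos71} conjectured that this is the right order. Foucaud, Krivelevich and Perarnau \cite{FKP} came within a logarithmic factor of the conjecture. Conlon, Fox and Sudakov \cite{CFS} proved it, and showed more generally that
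\[
\tfrac14m^{\frac r{r+1}}\le f_2(m,K_{r,s})\le (s+o(1))\,m^{\frac r{r+1}}\qquad (2\le r\le s).
\]

Briggs and Cox \cite{BC} studied the same function through its inverse: $\ex^{-1}(q,H)$ is the largest number of edges in a graph $G$ with $\ex(G,H)<q$. The best bounds that we know of for $C_4$ are due to Gy\H{o}ri, Salia, Tompkins and Zamora \cite{GSTZ}. They proved that
\begin{equation}\label{eqn:GSTZ}
\left\lfloor\sqrt{2q/3}\right\rfloor\left\lfloor 2q/3-1\right\rfloor\le \ex^{-1}(q,C_4)\le(1+o(1))\,q^{3/2},
\end{equation}
and conjectured that the lower bound is asymptotically correct. In our notation, (\ref{eqn:GSTZ}) places $f_2(m,C_4)/m^{2/3}$ between $1-o(1)$ and $\frac32+o(1)$, and the conjecture says that the limit is $\frac32$.

All the upper bounds on $f_2$ mentioned above come from complete bipartite hosts. We are therefore led to the following question:
\begin{equation}\label{eqn:mainqn}
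\mbox{Is there a host whose $K_{r,s}$-free subgraphs are smaller than those of every complete bipartite host?}
\end{equation}
Here hosts with the same number of edges are compared, and a complete bipartite host may be trimmed to have exactly $m$ edges. We show that the answer is no, asymptotically for all $r$ and $s$, and exactly for $r=2$ and large $m$.

Our constructions resemble those in the work of Mubayi and Mukherjee \cite{MM} on $\Hh$-free subfamilies of set systems. They regard one side of a bipartite graph as a family of sets, and control the intersections of these sets by handing out the vertices of the other side to small subsets of the first. In their construction $F_a^{d_1,d_2,0}$, each of $a$ indices receives $d_1$ vertices of its own and each pair of indices receives $d_2$. In their construction from inversive planes, each triple of indices receives one vertex, which it shares with other triples. In \cite{MM} these families serve as hosts. We use similar families as subgraphs, and our main work is to plant them inside an \emph{arbitrary} host. The first kind gives the exact result for $r=2$. Approximate designs of the second kind give the asymptotic result for all $r$.

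When the host is complete bipartite, it is classical that such subgraphs are extremal; see \v{C}ul\'{\i}k \cite{culik} and Roman \cite{roman}. Our upper bounds on $f_2$ are their counting argument. Finding approximate designs through hypergraph matchings goes back to R\"odl \cite{rodl}, and our exact result follows the usual stability method.

\section{Our Results}

\subsection{Asymptotic Results}

We prove more than the existence of one large $K_{r,s}$-free subgraph: the whole host splits into such subgraphs. Let $c(G,H)$ be the least number of colors in an edge-coloring of $G$ with no monochromatic $H$, so that $\ex(G,H)\ge e(G)/c(G,H)$. The $k$-color size Ramsey number, whose two-color version was introduced in \cite{EFRS}, is
\[
\hat R(H;k):=\min\{e(G):\ c(G,H)>k\}.
\]

\begin{defn}[$\gamma_r$]\label{def:gamma}
For $r\ge2$, let
\[
\gamma_r:=\frac{(r+1)^{r+1}(r-1)^r}{r^{2r+1}}\cdot\min_{\ell\ge r}\frac{\ell^{\,r+1}}{\ell(\ell-1)\cdots(\ell-r+1)},
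\]
where $\ell$ ranges over integers.
\end{defn}

For example, $\gamma_2=27/8$ (attained at $\ell=2$) and $\gamma_3=64000/6561$ (attained at $\ell=5$).

\begin{thm}\label{thm:ramsey}
Fix $2\le r\le s$. As $k\to\infty$,
\[
\hat R(K_{r,s};k)=\big((s-1)\gamma_r+o(1)\big)\,k^{r+1}.
\]
\end{thm}

\begin{thm}\label{thm:asymptotic}
Fix $2\le r\le s$. As $m\to\infty$,
\[
f_2(m,K_{r,s})=\big((s-1)\gamma_r+o(1)\big)^{\frac1{r+1}}\,m^{\frac r{r+1}}.
\]
\end{thm}

Complete bipartite hosts attain both bounds. In particular $f_2(m,C_4)\sim\frac32m^{2/3}$, which is the conjecture from \cite{GSTZ}, and $\hat R(C_4;k)\sim\frac{27}8k^3$. The order of magnitude in Theorem \ref{thm:ramsey} follows from \cite{CFS}. Pikhurko \cite{pikhurko} found asymptotic formulas in a different range, where the number of colors is fixed and $s\to\infty$.

\subsection{Exact Results}

For $r=2$ the error term can be removed.

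\begin{thm}\label{thm:exact}
Fix $t\ge1$. For all sufficiently large $m$,
\begin{equation}\label{eqn:exact}
f_2(m,K_{2,t+1})=\min_{a\ge1}\left(\left\lceil\frac ma\right\rceil+t\binom a2\right),
\end{equation}
where $a$ ranges over integers.
\end{thm}

The case $t=1$ answers the question of Bollob\'as and Erd\H{o}s for large $m$. The right side of (\ref{eqn:exact}) is less than $q$ exactly when $m\le a\big(q-1-t\binom a2\big)$ for some $a$. Hence we obtain the following.

\begin{cor}\label{cor:inverse}
For all sufficiently large $q$,
\[
\ex^{-1}(q,C_4)=\max_{a\ge1}\ a\left(q-1-\binom a2\right)=\left(\frac{2\sqrt2}{3\sqrt3}+o(1)\right)q^{3/2}.
\]
\end{cor}

\section{Proofs of Theorems \ref{thm:ramsey} and \ref{thm:asymptotic}}

Throughout this section $2\le r\le s$ are fixed. We rely on three known results. The first is Theorem 2.1 of \cite{CFS}.

\begin{lemma}[Conlon--Fox--Sudakov]\label{lem:CFS}
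Every graph with $m$ edges has a $K_{r,r}$-free subgraph with at least $\frac14m^{r/(r+1)}$ edges.
\end{lemma}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. The next bound is from \cite{DLR}; it also follows from the coloring theorem of Frieze and Mubayi \cite{FM}.

\begin{lemma}[Duke--Lefmann--R\"odl]\label{lem:DLR}
For every $h\ge3$ there is $c_h>0$ such that the following holds for all sufficiently large $d$. Every linear $h$-uniform hypergraph with $N$ vertices and maximum degree at most $d$ has an independent set of size at least $c_hN(\log d/d)^{1/(h-1)}$.
\end{lemma}

The third is Kahn's fractional form \cite{kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[Kahn]\label{lem:kahn}
For every $K$ and $\eta>0$ there is $\theta>0$ with the following property. Let $\Hh$ be a hypergraph whose edges have size at most $K$ and carry nonnegative weights. Suppose that the edges through any vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight at most $\theta$. Then $\Hh$ has a matching whose size is at least $1-\eta$ times the total weight of $\Hh$.
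\end{lemma}

Let $\psi:[0,\infty)\to[0,\infty)$ be the function that equals $\binom jr$ at each integer $j$ and is linear between consecutive integers. It is convex and nondecreasing. Define
\[
g(x):=\frac{r!\,\psi(x)}{x^{r+1}}\quad(x>0),\qquad g(0):=0.
\]
Proposition \ref{prop:g} in the Appendix shows that $g$ is continuous, tends to $0$ at infinity, and has maximum value $1/\gamma_r$.

We first deal with two kinds of graphs that need few colors: those with few edges, and those with small maximum degree.

\begin{lemma}\label{lem:crude}
If $G$ has $m$ edges, then $c(G,K_{r,r})\le4(r+1)m^{1/(r+1)}$.
\end{lemma}

\begin{proof}
Remove a subgraph given by Lemma \ref{lem:CFS}, and let $m'$ edges remain. By concavity,
\[
(m')^{\frac1{r+1}}\le m^{\frac1{r+1}}-\frac{m-m'}{(r+1)m^{r/(r+1)}}\le m^{\frac1{r+1}}-\frac1{4(r+1)}.
\]
The lemma follows by induction on $m$.
\end{proof}

For $r=2$, a stronger form of the next lemma was proved by Kang and Perarnau \cite{KP}.

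\begin{lemma}\label{lem:smalldegree}
For all $C\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $k$. If $G$ has at most $Ck^{r+1}$ edges and maximum degree at most $\delta k^r$, then $c(G,K_{r,r})\le\eps k$.
\end{lemma}

\begin{proof}
The main step is the following.

\begin{claim}\label{clm:gain}
For every $\omega>0$ there is $\delta>0$ such that, for large $k$, every graph $G$ as in the lemma satisfies $\ex(G,K_{r,r})\ge\omega\,e(G)/k$.
\end{claim}

\noindent{\it Proof of Claim \ref{clm:gain}.}
Put $h=r^2$, $M=2Ck^{r+1}$ and $\Delta=\delta k^r$, where $\delta\le1$. By a \emph{copy} we mean a copy of $K_{r,r}$ in $G$.

Let $I,J$ be disjoint vertex sets of sizes $i,j$ with $1\le i\le j\le r$. Then at most
\begin{equation}\label{eqn:extension}
\Delta^{j-i}M^{r-j}
\end{equation}
copies have $I$ in one class and $J$ in the other. Indeed, we may choose $j-i$ further vertices of the first class among the neighbors of a fixed vertex of $J$, and then choose the remaining vertices as $r-j$ ordered edges.

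Let $D$ be a large constant, and form $G_p$ by keeping each edge of $G$ independently with probability $p=D/k$. Taking $i=j=1$ in (\ref{eqn:extension}), the expected number of copies in $G_p$ is at most
\[
e(G)M^{r-1}p^h=T\,p\,e(G),\qquad\mbox{where }T:=(2C)^{r-1}D^{h-1}.
\]

Call a pair of distinct copies $K,K'$ \emph{bad} if they have at least two common edges. Let $Q$ be the set of common edges. Let $I$ and $J$ be the sets of ends of these edges in the two classes of $K'$, with $i=|I|\le j=|J|$. Then $2\le|Q|\le ij$. For a given $K$ there are $O_r(1)$ choices of $(Q,I,J)$. Fix one, and condition on $K\subseteq G_p$. By (\ref{eqn:extension}), the expected number of corresponding copies $K'$ in $G_p$ is at most
\[
\Delta^{j-i}M^{r-j}p^{h-ij}\le(2C)^rD^h\,\delta^{j-i}\,k^{-(i-1)(r-j)}.
\]
This is at most $(2C)^rD^h\delta$ if $i<j$. If $i=j<r$, then $i\ge2$ and it is at most $(2C)^rD^h/k$. In the remaining case $i=j=r$, the copy $K'$ is determined and has an edge outside $K$, so the expected number is at most $p$. Consequently, if $\delta$ is small in terms of $r,C,D$ and $k$ is large, the expected number of bad pairs in $G_p$ is at most $p\,e(G)/4$.

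Delete from $G_p$ a common edge of every bad pair, and also every edge that lies in more than $4hT$ copies in $G_p$. The expected number of edges of the second kind is at most $p\,e(G)/4$. So in some outcome at least $p\,e(G)/2$ edges remain. The copies formed by these edges make up a linear $h$-uniform hypergraph of maximum degree at most $4hT$. By Lemma \ref{lem:DLR},
\[
\ex(G,K_{r,r})\ge c_h\cdot\frac{D\,e(G)}{2k}\left(\frac{\log(4hT)}{4hT}\right)^{\frac1{h-1}}\ge c'(\log D)^{\frac1{h-1}}\,\frac{e(G)}k,
\]
where $c'>0$ depends only on $r$ and $C$. It remains to take $D$ large. \hfill$\blacksquare$

\medskip
Every subgraph of $G$ satisfies the hypothesis of Claim \ref{clm:gain}. Remove a largest $K_{r,r}$-free subgraph $\lfloor\eps k/2\rfloor$ times in succession. For large $k$, at most $Ce^{-\eps\omega/3}k^{r+1}$ edges are left. If $\omega$ is large enough, Lemma \ref{lem:crude} colors them with at most $\eps k/2$ further colors.
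\end{proof}

We now come to the main construction. In each color, every vertex of the large side is handed out to a small subset of its neighborhood, and no $r$-set is allowed to receive more than $s-1$ vertices.

\begin{lemma}\label{lem:design}
Fix $C\ge1$, $\eta>0$ and a positive integer $L$, and let $k$ be sufficiently large. Let $G$ be a bipartite graph with parts $A$ and $B$ such that $|A|\le Lk$, $e(G)\le Ck^{r+1}$ and
\begin{equation}\label{eqn:load}
\sum_{b\in B}d(b)\,g\!\left(\frac{d(b)}k\right)\le(s-1-\eta)k^{r+1}.
\end{equation}
Then all but at most $\eta k^{r+1}$ edges of $G$ can be colored with $k$ colors so that no $K_{r,s}$ is monochromatic.
\end{lemma}

\begin{proof}
If $b\in B$ has $d(b)\le(r-1)k$, color its edges using each color at most $r-1$ times. Then $b$ lies in no monochromatic $K_{r,s}$, however the other edges are colored. We may therefore assume that $k<d(b)\le Lk$ for all $b\in B$. In particular, $|B|\le Ck^r$.

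For each $b\in B$ write $d(b)=n_{b,1}+\cdots+n_{b,k}$, where each $n_{b,j}$ is $\lfloor d(b)/k\rfloor$ or $\lceil d(b)/k\rceil$. Then $1\le n_{b,j}\le L$, and the definition of $\psi$ gives
\begin{equation}\label{eqn:interp}
\sum_{j=1}^k\binom{n_{b,j}}r=k\,\psi\!\left(\frac{d(b)}k\right).
\end{equation}

\paragraph{Construction of $\Hh$:}
The hypergraph $\Hh$ has five types of vertices:
\begin{itemize}
\item[(1)] the edges of $G$;
\item[(2)] a \emph{token} $\tau_{b,j}$ for each $b\in B$ and $j\in[k]$;
\item[(3)] a pair $(b,i)$ for each $b\in B$ and color $i\in[k]$;
\item[(4)] a triple $(R,i,z)$ for each $R\in\binom Ar$, $i\in[k]$ and $z\in[s-1]$;
\item[(5)] a pair $(Q,i)$ for each $Q\in\binom A{r+1}$ and $i\in[k]$.
\end{itemize}
An edge of $\Hh$ is specified by a token $\tau_{b,j}$, a color $i$, a set $S\subseteq N(b)$ of size $n_{b,j}$, and a map $\sigma:\binom Sr\to[s-1]$. It consists of the edges $bu$ with $u\in S$, the token $\tau_{b,j}$, the pair $(b,i)$, the triples $(R,i,\sigma(R))$ with $R\in\binom Sr$, and the pairs $(Q,i)$ with $Q\in\binom S{r+1}$. Its size is bounded in terms of $L$.

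For each token, choose $i$, $S$ and $\sigma$ uniformly at random, and give each edge of $\Hh$ containing that token the probability that it is chosen. The total weight is $k|B|$. \hfill$\blacksquare$

\medskip
We check the hypotheses of Lemma \ref{lem:kahn}. Implicit constants depend only on $r,C,L$. For a fixed token $\tau_{b,j}$ and a fixed set $X\subseteq A$, the probability that $X\subseteq S$ is at most $(L/k)^{|X|}$. Summing over $j$, we obtain:
\begin{equation}\label{eqn:spread}
\mbox{the edges with given $b$ and $i$ and with $X\subseteq S$ have total weight at most }(L/k)^{|X|}.
\end{equation}

A vertex $bu$ of type (1) has weight $\sum_jn_{b,j}/d(b)=1$. Vertices of types (2) and (3) also have weight $1$. By (\ref{eqn:spread}), a vertex of type (5) has weight at most $|B|(L/k)^{r+1}=O(1/k)$. By (\ref{eqn:interp}) and (\ref{eqn:load}), the weight of a vertex $(R,i,z)$ of type (4) is
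\[
\frac1{s-1}\sum_{b:\,R\subseteq N(b)}\frac{\psi(d(b)/k)}{\binom{d(b)}r}
\le\frac{1+O(1/k)}{s-1}\sum_{b\in B}\frac{d(b)\,g(d(b)/k)}{k^{r+1}}\le1.
\]

Next consider the weight of the edges through two distinct vertices of $\Hh$.
\begin{itemize}
\item If one vertex has type (5), the weight is $O(1/k)$ by the above.
\item If both have type (4) and lie in a common edge, then they have the same color and different $r$-sets. The union of these $r$-sets has at least $r+1$ elements, so the weight is $O(1/k)$ by (\ref{eqn:spread}).
\item If one has type (4) and the other has type (1), (2) or (3), then $b$ and $i$ are determined. The weight is at most $(L/k)^r$.
\item Otherwise both have type (1), (2) or (3), and we may assume that they involve the same $b$. Two vertices of type (1) have weight at most $k(L/k)^2$. A vertex of type (1) and one of type (2) or (3) have weight at most $L/k$. A vertex of type (2) and one of type (3) have weight $1/k$. The remaining pairs have weight $0$.
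\end{itemize}

Thus, for large $k$, Lemma \ref{lem:kahn} gives a matching in $\Hh$ that covers all but at most $\frac{\eta}{CL}k|B|$ tokens. For each edge of the matching, give its color $i$ to the edges $bu$ with $u\in S$. No edge of $G$ is colored twice. The number of uncolored edges is the sum of $n_{b,j}$ over the uncovered tokens, which is at most $\eta k^{r+1}$.

Fix a color $i$. Because of the vertices of type (3), the neighborhood of each $b$ in color $i$ is empty or is a single set $S$. Because of those of types (4) and (5), every $r$-subset of $A$ lies in at most $s-1$ of these neighborhoods, and every $(r+1)$-subset lies in at most one. The first property excludes a $K_{r,s}$ with a class of size $r$ in $A$. If $s>r$, the second excludes a $K_{r,s}$ with a class of size $s$ in $A$.
\end{proof}

Combining the last three lemmas gives a statement about arbitrary hosts. We write $d_A(v)$ for the number of neighbors of $v$ in $A$.

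\begin{prop}\label{prop:main}
For all $C\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $k$. Let $G$ be a graph with at most $Ck^{r+1}$ edges, and let $A$ be the set of vertices of degree greater than $\delta k^r$. If
\begin{equation}\label{eqn:mainhyp}
\sum_{b\notin A}d_A(b)\,g\!\left(\frac{d_A(b)}k\right)\le(s-1-\eps)k^{r+1},
\end{equation}
then $c(G,K_{r,s})\le(1+\eps)k$.
\end{prop}

\begin{proof}
Choose $\delta$ so that Lemma \ref{lem:smalldegree} colors $G-A$ with at most $\eps k/2$ colors. We have $|A|\le Lk$ with $L=\lceil2C/\delta\rceil$. Choose $0<\eta\le\eps$ with $4(r+1)(2\eta)^{1/(r+1)}\le\eps/2$. By Lemma \ref{lem:design}, $k$ new colors suffice for all but $\eta k^{r+1}$ of the edges with exactly one end in $A$. There are only $O(k^2)$ edges inside $A$, so at most $2\eta k^{r+1}$ edges are still uncolored. Lemma \ref{lem:crude} colors them with at most $\eps k/2$ further colors.
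\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:ramsey} and \ref{thm:asymptotic}]
Put $\Gamma=(s-1)\gamma_r$. We begin with the lower bounds. Fix $0<\eta<\Gamma$, and suppose that $e(G)\le(\Gamma-\eta)k^{r+1}$. Let $k'=\lfloor k/(1+\eps)\rfloor$, where $\eps>0$ is small in terms of $\eta,r,s$. Since $g\le1/\gamma_r$, the left side of (\ref{eqn:mainhyp}), with $k'$ in place of $k$, is at most
\[
\frac{e(G)}{\gamma_r}\le\left(s-1-\frac\eta{\gamma_r}\right)k^{r+1}\le(s-1-\eps)(k')^{r+1}
\]
for large $k$. Proposition \ref{prop:main} gives $c(G,K_{r,s})\le k$. Hence $\hat R(K_{r,s};k)\ge(\Gamma-o(1))k^{r+1}$.

Given a graph $G$ with $m$ edges, apply this with $k=\lceil(m/(\Gamma-\eta))^{1/(r+1)}\rceil$. We get $\ex(G,K_{r,s})\ge m/k$, which proves the lower bound in Theorem \ref{thm:asymptotic}.

For the upper bounds, let $x_0$ be a point at which $g$ is maximal, and put
\[
a=\lceil x_0k\rceil,\qquad b=\left\lfloor\frac{(s-1)\binom ar}{\psi(a/k)}\right\rfloor+1.
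\]
The graph $K_{a,b}$ has
\[
m_k:=ab=(1+o(1))\frac{(s-1)(x_0k)^{r+1}}{r!\,\psi(x_0)}=(\Gamma+o(1))k^{r+1}
\]
edges. Let $F$ be a subgraph with at least $m_k/k$ edges. Summing over the part of size $b$ and using convexity,
\[
\sum_v\binom{d_F(v)}r=\sum_v\psi(d_F(v))\ge b\,\psi(a/k)>(s-1)\binom ar.
\]
So some $r$ vertices have $s$ common neighbors in $F$. Therefore $\ex(K_{a,b},K_{r,s})<m_k/k$, and $\hat R(K_{r,s};k)\le m_k$.

Finally, given $m$, take the least $k$ with $m_k\ge m$. Then $m_k\sim m$ and $k\sim(m/\Gamma)^{1/(r+1)}$. Any subgraph of $K_{a,b}$ with $m$ edges shows that $f_2(m,K_{r,s})<m_k/k$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

In this section $r=2$ and $s=t+1$. We write $\ex(G)$ for $\ex(G,K_{2,t+1})$, and put
\[
\alpha:=(m/t)^{1/3},\qquad n:=t\alpha^2,\qquad\mbox{so that }m=\alpha n.
\]
Asymptotic notation refers to a sequence of graphs with $m\to\infty$. We first show that a nearly extremal host is close to a complete bipartite graph with parts of sizes $\alpha$ and $n$.

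\begin{lemma}\label{lem:stability}
Suppose that $G$ has $m$ edges, has no isolated vertices, and satisfies $\ex(G)\le(\frac32+o(1))n$. Then $|V(G)|\sim n$, and there are disjoint vertex sets $A_0,B_0$ with
\[
|A_0|\sim\alpha,\qquad|B_0|\sim n,\qquad e(A_0,B_0)\sim m.
\]
\end{lemma}

\begin{proof}
Fix $0<\eps\le1/10$ and let $k=\lfloor(1-2\eps)\cdot2\alpha/3\rfloor$. For large $m$ we have $m\le8tk^3$ and
\[
c(G,K_{2,t+1})\ge\frac m{\ex(G)}>(1+\eps)k.
\]
So (\ref{eqn:mainhyp}) fails for the set $A$ of Proposition \ref{prop:main}. Its left side thus exceeds $(t-\eps)k^3=(\frac8{27}-O(\eps))m$. Also $|A|\le2m/(\delta k^2)=O(\alpha/\delta)$. Letting $\eps\to0$ sufficiently slowly, we obtain $k\sim2\alpha/3$ and a set $A$ of size $o(n)$ such that
\[
\sum_{b\notin A}d_A(b)\,g\!\left(\frac{d_A(b)}k\right)\ge\left(\frac8{27}-o(1)\right)m.
\]
On the other hand, $\sum_{b\notin A}d_A(b)\le m$. By Proposition \ref{prop:g}, we have $g\le8/27$, and $g$ is bounded away from $8/27$ outside any neighborhood of $3/2$. Hence there is a set $B_1$, disjoint from $A$, such that $e(A,B_1)\sim m$ and $d_A(b)\sim\alpha$ uniformly for $b\in B_1$. In particular, $|B_1|\sim n$.

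Form an auxiliary bipartite graph with parts $B_1$ and $\binom A2\times[t]$, in which $b$ is joined to $(P,z)$ whenever $P\subseteq N(b)$. Take a maximum matching, of size $\mu$ say. If $b$ is matched to $(P,z)$, select the two edges of $G$ from $b$ to $P$. If $b\in B_1$ is unmatched, select one edge from $b$ to $A$. The selected edges form a $K_{2,t+1}$-free graph $F_0$ with $|B_1|+\mu$ edges. Therefore $\mu\le(\frac12+o(1))n$.

By K\H{o}nig's theorem, the auxiliary graph has a vertex cover $X\cup Y$ of size $\mu$, where $X\subseteq B_1$ and $Y\subseteq\binom A2\times[t]$. The set $B_0:=B_1\setminus X$ is nonempty. For each $b\in B_0$, the set $Y$ contains
\[
Y_b:=\binom{N(b)\cap A}2\times[t],\qquad\mbox{and}\qquad|Y_b|\sim\frac{t\alpha^2}2=\frac n2.
\]
It follows that $\mu\sim|Y|\sim n/2$ and $|X|=o(n)$, so $|B_0|\sim n$. Fix $b_0\in B_0$ and put $A_0=N(b_0)\cap A$. Uniformly for $b\in B_0$,
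\[
t\binom{|N(b)\cap A_0|}2=|Y_b\cap Y_{b_0}|\ge|Y_b|+|Y_{b_0}|-|Y|=\left(\frac12-o(1)\right)n.
\]
Hence $|N(b)\cap A_0|\sim\alpha$, and $e(A_0,B_0)\sim m$.

It remains to bound the number of vertices. Starting from $F_0$, repeatedly add an edge of $G$ at a vertex that is not yet covered. Such an edge creates no cycle and covers at most two new vertices. So
\[
\ex(G)\ge|B_1|+\mu+\tfrac12\big(|V(G)|-|A|-|B_1|\big).
\]
Since $|B_1|+\mu\sim\frac32n$, we conclude that $|V(G)|\le(1+o(1))n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $F$ be a $K_{2,t+1}$-free subgraph of $K_{a,b}$. Summing the inequality $d\le1+\binom d2$ over the degrees in the part of size $b$ gives $e(F)\le b+t\binom a2$. Taking $b=\lceil m/a\rceil$ and any subgraph of $K_{a,b}$ with $m$ edges proves the upper bound in (\ref{eqn:exact}).

Suppose that the lower bound fails for infinitely many $m$. For each such $m$, let $G$ be a graph with $m$ edges and no isolated vertices such that $\ex(G)$ is less than the right side of (\ref{eqn:exact}). Taking $a=\lceil\alpha\rceil$ there shows that $\ex(G)\le(\frac32+o(1))n$, so Lemma \ref{lem:stability} applies. Put $\rho=1/(10t)$ and define
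\[
A:=\{v:\ d(v)\ge0.9n\},\qquad W:=\{v:\ \rho n\le d(v)<0.9n\},\qquad U:=V(G)\setminus(A\cup W).
\]
Let $a=|A|$ and $J=G[U]$. We shall construct a $K_{2,t+1}$-free subgraph of $G$ with at least $m/a+t\binom a2$ edges. As the number of edges is an integer, this will be a contradiction.

\begin{claim}\label{clm:structure}
We have $a\sim\alpha$, $e(J)=o(m)$, $|W|=o(\alpha)$ and $\sum_{w\in W}d(w)=o(m)$. Moreover, all but $o(n)$ vertices $v$ satisfy $d_A(v)\ge0.99a$.
\end{claim}

\noindent{\it Proof of Claim \ref{clm:structure}.}
The density between $A_0$ and $B_0$ is $1-o(1)$, so $|A_0\setminus A|=o(\alpha)$. Only $o(m)$ edges do not join $A_0$ to $B_0$, and each vertex of $A\setminus A_0$ meets at least $0.9n-|A_0|$ of them. So $|A\setminus A_0|=o(\alpha)$. It follows that $a\sim\alpha$, and that only $o(m)$ edges have no end in $A$. In particular, $e(J)=o(m)$. Also
\[
\rho n|W|\le\sum_{w\in W}d(w)\le a|W|+o(m),
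\]
which gives both statements about $W$. Finally, all but $o(n)$ vertices of $G$ lie in $B_0$, and all but $o(n)$ vertices of $B_0$ have at least $0.99a$ neighbors in $A\cap A_0$. \hfill$\blacksquare$

\medskip
Observe that
\begin{equation}\label{eqn:split}
m\le e(G[A])+\sum_{v\in U}d_A(v)+e(J)+\sum_{w\in W}d(w).
\end{equation}
In three steps we collect a $1/a$ fraction of the right side of (\ref{eqn:split}), and $t\binom a2$ further edges.

\paragraph{Step 1: edges inside $A$.}
The edges of $K_a$ can be partitioned into at most $a$ matchings. So $G[A]$ contains a matching $M$ with $|M|\ge e(G[A])/a$.

\paragraph{Step 2: edges at $U$.}
For each $v\in U$ choose $\pi(v)\in A$ uniformly and independently at random. Let $E_\pi$ consist of those pairs $v\pi(v)$ that are edges of $G$. The expected size of $E_\pi$ is $\sum_{v\in U}d_A(v)/a$.

Independently, choose a uniformly random set of exactly $\ell:=\lceil2e(J)/a\rceil$ edges of $J$. Obtain $J'$ from this set by deleting
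\begin{itemize}
\item[(i)] one edge of every $4$-cycle;
\item[(ii)] one edge of every path $vzv'$ with $\pi(v)=\pi(v')$;
\item[(iii)] every edge $vv'$ with $\pi(v)\pi(v')\in M$.
\end{itemize}
We show that the expectation of $e(J')$ is at least $e(J)/a$. This is trivial if $e(J)=0$, so let $e=e(J)\ge1$.

If $e\ge2$, then $(\ell-1)/(e-1)\le4/a$. Hence any given $j\ge1$ edges of $J$ are all chosen with probability at most $(\ell/e)(4/a)^{j-1}$. The graph $J$ has at most $e^2$ four-cycles. It has at most $\rho ne$ paths with two edges, since its maximum degree is less than $\rho n$. For distinct $v,v'\in U$, each of the events $\pi(v)=\pi(v')$ and $\pi(v)\pi(v')\in M$ has probability at most $1/a$. So the expected number of deleted edges is at most
\[
\frac\ell e\left(e^2\cdot\frac{64}{a^3}+\rho ne\cdot\frac4{a^2}+\frac ea\right)=\ell\,\big(4\rho t+o(1)\big)\le\frac\ell2.
\]
Here we used $e=o(a^3)$ and $n\sim ta^2$. Thus the expectation of $e(J')$ is at least $\ell/2\ge e(J)/a$.

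We may now fix an outcome in which the graph $F_1:=M\cup E_\pi\cup J'$ satisfies
\begin{equation}\label{eqn:F1}
e(F_1)\ge\frac1a\left(e(G[A])+\sum_{v\in U}d_A(v)+e(J)\right).
\end{equation}
Note that $e(J')\le\ell=o(n)$.

\paragraph{Step 3: handing out vertices to pairs.}
Call $v\in U$ \emph{free} if it meets no edge of $J'$ and has not yet been handed out. Suppose that $v$ is free and is adjacent in $G$ to two vertices $x,y\in A\cup W$. To \emph{hand $v$ out} to $\{x,y\}$ is to remove $v\pi(v)$ from the current graph, if it is present, and to add $vx$ and $vy$. This increases the number of edges by at least one.

First, for each $w\in W$, we hand out $\lceil d(w)/a\rceil$ vertices to pairs of the form $\{w,u\}$ with $u\in A$, so that no pair receives more than $t$ vertices. This can be done greedily. By Claim \ref{clm:structure}, only $o(n)$ vertices are handed out in this stage. Since $d(w)\ge\rho n$, the vertex $w$ always has a free neighbor $v$ with $d_A(v)\ge0.99a$. The number of $u\in A$ for which $\{w,u\}$ has already received $t$ vertices is at most
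\[
\frac{d(w)}{at}\le\frac{0.9n}{at}=(0.9+o(1))a.
\]
So some neighbor $u\in A$ of $v$ is available.

Second, we hand out exactly $t$ vertices to each pair in $\binom A2$. This too can be done greedily. Two vertices of $A$ have at least $1.8n-|V(G)|=(0.8-o(1))n$ common neighbors. At any time, at most $t\binom a2+o(n)=(0.5+o(1))n$ vertices of $G$ fail to be free vertices of $U$.

\medskip
Let $F$ be the resulting subgraph of $G$. By (\ref{eqn:split}) and (\ref{eqn:F1}),
\[
e(F)\ge e(F_1)+\frac1a\sum_{w\in W}d(w)+t\binom a2\ge\frac ma+t\binom a2.
\]

It remains to check that $F$ is $K_{2,t+1}$-free. Put $A^*=A\cup W$. The edges of $F$ inside $A^*$ are those of $M$, and the edges inside $U$ are those of $J'$. A vertex that was handed out has exactly two neighbors in $F$, both in $A^*$. Any other vertex $v\in U$ has no neighbor in $A^*$ except possibly $\pi(v)$. Consider a $4$-cycle in $F$.
\begin{itemize}
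\item It has a vertex in $A^*$, by (i).
\item It does not have exactly one vertex in $A^*$, by (ii).
\item It does not have three or more vertices in $A^*$, because $M$ is a matching.
\item Its two vertices in $A^*$ are not consecutive on the cycle, by (iii).
\end{itemize}
So every $4$-cycle consists of a pair in $A^*$ and two vertices that were handed out to that pair. Since handed-out vertices have degree two, a copy of $K_{2,t+1}$ would consist of a pair in $A^*$ and $t+1$ vertices handed out to it. No pair received more than $t$ vertices, and the proof is complete.
\end{proof}

\section{Further Problems}

Theorem \ref{thm:exact} gives no explicit bound on how large $m$ must be, and its proof is limited to $r=2$. For $r=3$ the function $g$ is maximal at $40/9$. The subgraphs in our construction are then approximate $3$-designs with blocks of sizes $4$ and $5$, so we expect divisibility conditions to affect any exact formula.

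\begin{prob}
Let $3\le r\le s$. Is it true that $f_2(m,K_{r,s})=\min_a\ex(K_{a,\lceil m/a\rceil},K_{r,s})+O(1)$?
\end{prob}

The constant $\frac32$ also arises for set systems. Let $B_2$ denote the configuration of four distinct sets $X,Y,X\cup Y,X\cap Y$, and let $f(m,B_2)$ be the largest size of a $B_2$-free subfamily guaranteed in every family of $m$ sets. Erd\H{o}s and Shelah \cite{ES} gave the upper bound $\frac32m^{2/3}$, and Bar\'at, F\"uredi, Kantor, Kim and Patk\'os \cite{BFKKP} showed that it has the correct order. A subfamily of a product of two chains can be viewed as a bipartite graph, and its copies of $B_2$ are the $4$-cycles. Theorem \ref{thm:exact} therefore solves the problem for such families when $m$ is large. We have not been able to treat arbitrary families.

\begin{prob}
Is $f(m,B_2)=(\frac32+o(1))m^{2/3}$?
\end{prob}

Finally, the order of magnitude in the analogous problem for complete $h$-partite $h$-uniform hypergraphs with equal parts was found in \cite{CFS}. It would be interesting to determine the leading constant for $h\ge3$.

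\section{Appendix}

Here we verify the properties of $g(x)=r!\,\psi(x)/x^{r+1}$ that were used above.

\begin{prop}\label{prop:g}
The function $g$ is continuous on $[0,\infty)$, tends to $0$ at infinity, and has maximum value $1/\gamma_r$. For $r=2$, the maximum is $8/27$ and is attained only at $x=3/2$.
\end{prop}

\begin{proof}
The first two statements hold because $\psi$ is continuous, vanishes on $[0,r-1]$, and satisfies $\psi(x)\le(x+1)^r/r!$.

For an integer $\ell\ge r$, the function $\psi$ agrees on $[\ell-1,\ell]$ with
\[
\psi_\ell(x):=\binom{\ell-1}{r-1}(x-\beta_\ell),\qquad\mbox{where }\beta_\ell:=\frac{(r-1)\ell}r.
\]
By convexity, $\psi$ is the pointwise maximum of $0$ and the functions $\psi_\ell$. For $\beta>0$, the function $(x-\beta)/x^{r+1}$ has a unique maximum on $(0,\infty)$. It is attained at $x=(r+1)\beta/r$ and equals $r^r/\big((r+1)^{r+1}\beta^r\big)$. Since $r!\binom{\ell-1}{r-1}=r\,(\ell-1)\cdots(\ell-r+1)$, we get
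\[
\max_{x>0}\frac{r!\,\psi_\ell(x)}{x^{r+1}}=\frac{r^{2r+1}}{(r+1)^{r+1}(r-1)^r}\cdot\frac{\ell(\ell-1)\cdots(\ell-r+1)}{\ell^{\,r+1}}.
\]
The maximum of this over $\ell\ge r$ is $1/\gamma_r$, by Definition \ref{def:gamma}. For $r=2$ the last factor is $(\ell-1)/\ell^2$, which is largest only at $\ell=2$. The corresponding point is $x=3/2$.
\end{proof}

\end{document}
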